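\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Quantum vertex-transitive graphs with no classical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} We construct finite graphs which have no nontrivial automorphism and whose quantum automorphism group is transitive on the vertices. More generally, for every finite group $K$ we find a quantum vertex-transitive graph such that all the graphs quantum isomorphic to it have automorphism group $K$. The same construction shows that no algorithm separates trivial quantum automorphism groups from transitive ones.\bigskip

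\section{Introduction}

A finite graph $X$ has a quantum automorphism group $\G_X$ \cite{Bi,Ba}. It is a quantum subgroup of Wang's quantum permutation group \cite{Wa}, and its classical points form the group $\Aut(X)$. Two discoveries have shown that $\G_X$ can be far from $\Aut(X)$.

\begin{enumerate}
\item There are non-isomorphic graphs which are quantum isomorphic \cite{AM}. Their quantum automorphism groups then have the same representation category \cite{BC}.
\item There are graphs for which $\Aut(X)$ is trivial and $\G_X$ is not \cite{DRS}.
\end{enumerate}

The transitive case has been at the centre of the subject from the start. Banica and Bichon tabulated the quantum automorphism groups of small vertex-transitive graphs \cite{BB}. With larger ones in view, Chassaniol proved a quantum version of Sabidussi's theorem on lexicographic products \cite{Ch}. This was extended in \cite{AD} and applied there to \emph{quantum vertex-transitive} graphs, those on which $\G_X$ has a single orbit. A basic question about this class is the following: does quantum transitivity have to come from classical symmetry, either of the graph itself or of a graph quantum isomorphic to it?

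The known constructions do not decide this. The quantum groups of \cite{DRS} are duals of perfect groups, and such a dual cannot act transitively on two or more points. The same holds for the examples of van Dobben de Bruyn and Slofstra \cite{DS}, who proved that the triviality of $\G_X$ is undecidable, and that a nontrivial $\G_X$ may have no nontrivial finite-dimensional point. In the other direction, any two Hadamard graphs of the same order are quantum isomorphic \cite{CM,Gr}. Comparison with Sylvester's matrices gives many quantum vertex-transitive graphs which are not vertex-transitive. But these owe their transitivity to a vertex-transitive partner, and every Hadamard graph has an antipodal automorphism.

\medskip

We answer the question in the negative. We construct a connected graph $X$ such that $\G_X$ is transitive, while \emph{neither $X$ nor any graph quantum isomorphic to $X$ has a nontrivial automorphism}. To our knowledge, no asymmetric quantum vertex-transitive graph with more than one vertex was known before. The trivial group can be replaced by any finite group, which gives a Frucht theorem for quantum vertex-transitive graphs (Theorem \ref{main}). The corresponding classical statement is false, since $\Z_3$ is not the automorphism group of a vertex-transitive graph. One can arrange that transitivity is seen in a finite-dimensional representation, or on the contrary that all finite-dimensional quantum automorphisms are classical. We also show that no algorithm distinguishes the two extreme situations where $\G_X$ is trivial and where it is transitive (Theorem \ref{undec}).

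The idea is to spread many copies of a linear system over a Cayley graph of a cyclic $2$-group, and to change the right-hand side in half of the copies. Every translation survives as a quantum automorphism. The unique involution of the group exchanges the two halves, and we tie the copies together so that it cannot become classical anywhere in the quantum isomorphism class.

Our graphs are very large, and their quantum automorphism groups preserve a nontrivial partition of the vertices. We do not know whether a primitive example exists.

\medskip

Section 2 recalls what we need on quantum isomorphisms. Section 3 introduces linear systems and builds the one we use. In Section 4 we state the main results and derive them from a key lemma, which describes all the quantum isomorphisms starting from our graphs. That section ends with two examples concerning lexicographic products. The key lemma is proved in Section 5.

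\section{Quantum automorphism groups and quantum isomorphisms}

Graphs are finite and simple. A graph and its vertex set are denoted by the same letter, and $d_X$ is the adjacency matrix of $X$. We write $I$ for the identity matrix and $J$ for the all-ones matrix.

\begin{defin}
A matrix $u=(u_{xy})_{x\in X,y\in Y}$ of operators on a nonzero Hilbert space is \emph{magic unitary} if its entries are projections and each row and each column has sum $1$. It is a \emph{quantum isomorphism} from the graph $X$ to the graph $Y$ if moreover $d_Xu=ud_Y$.
\end{defin}

Distinct entries of a row or of a column are then orthogonal, and $|X|=|Y|$. The one-dimensional quantum isomorphisms are the ordinary isomorphisms. The transpose $u^t$ is a quantum isomorphism from $Y$ to $X$. If $v$ is one from $Y$ to $Z$, the \emph{composite} $(\sum_y u_{xy}\otimes v_{yz})$ is one from $X$ to $Z$. We allow infinite-dimensional Hilbert spaces, so this is the most permissive of the usual notions of quantum isomorphism \cite{LMR}.

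\begin{defin}
The Woronowicz algebra $A(X)=C(\G_X)$ is the universal $C^*$-algebra generated by the entries of a quantum isomorphism $u$ from $X$ to $X$, with $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$. We say that $\G_X$ is \emph{transitive}, or that $X$ is \emph{quantum vertex-transitive}, if all the $u_{xy}$ are nonzero in $A(X)$.
\end{defin}

The characters of $A(X)$ are the automorphisms of $X$. Let us say that a magic unitary $u$ \emph{carries} a scalar matrix $M$ to a scalar matrix $M'$ if $Mu=uM'$. Then $M$ determines $M'$, and $I,J$ are carried to $I,J$. The next two lemmas are standard, see \cite{LMR}.

\begin{lem}\label{carry}
A magic unitary $u$ carries $M$ to $M'$ if and only if $M_{xx'}=M'_{yy'}$ whenever $u_{xy}u_{x'y'}\neq0$. Carrying is compatible with linear combinations, products, transposition, and the entrywise application of any function to one or several matrices.
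\end{lem}

\begin{proof}
We have
$$(Mu-uM')_{xy'}=\sum_{x',y}(M_{xx'}-M'_{yy'})\,u_{xy}u_{x'y'}.$$
Multiplying by $u_{xy}$ on the left and by $u_{x'y'}$ on the right isolates one term, and the criterion follows. It gives the assertions on transposition and on entrywise functions. The other two are clear.
\end{proof}

\begin{lem}\label{inv}
A graph quantum isomorphic to a quantum vertex-transitive graph is quantum vertex-transitive.
\end{lem}

\begin{proof}
Let $u$ go from $X$ to $Y$, and let $w$ go from $X$ to $X$ and have no zero entry. The composite of $u^t$, $w$ and $u$ has entries $\sum_{x,x'}u_{xy}\otimes w_{xx'}\otimes u_{x'y'}$. Each of these is a sum of projections, at least one of which is nonzero.
\end{proof}

\section{Linear systems}

We use a coordinate-free form of the binary linear systems of \cite{CLS}. Vector spaces over $\F_2$ are finite-dimensional. The characters of such a space $V$ are the functions $(-1)^v$ with $v\in V^*$.

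\begin{defin}
A \emph{linear system} $\LL$ consists of a graph $\Gamma$, an $\F_2$-vector space $V_i$ for each $i\in\Gamma$, and a nonzero vector $\alpha_{ij}\in V_i$ for each ordered pair of adjacent vertices $(i,j)$. We require that the $\alpha_{ij}$ span $V_i$ for each $i$.

A \emph{twist} is a function $c$ from the edges of $\Gamma$ to $\F_2$. A \emph{$c$-solution} is a family of unitary representations $\pi_i$ of the groups $V_i$, on a common nonzero Hilbert space, such that
$$\pi_i(\alpha_{ij})=(-1)^{c_{ij}}\pi_j(\alpha_{ji})\qquad\text{whenever } i\sim j.$$
It is \emph{scalar} if all its operators are $\pm1$, and \emph{full} if each $\pi_i$ contains every character of $V_i$.
\end{defin}

For $v\in\prod_iV_i^*$ let $(\partial v)_{ij}=v_i(\alpha_{ij})+v_j(\alpha_{ji})$. The one-dimensional $c$-solutions are the $v$ with $\partial v=c$. We write $c\equiv c'$ when $c+c'$ is in the image of $\partial$, and we call $\LL$ \emph{perfect} when $\partial$ is injective.

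The following graphs are variants of those in \cite{CFI,AM,RS}.

\begin{defin}\label{graph}
The graph $X(\LL,c)$ has as vertices the pairs $(i,v)$ with $i\in\Gamma$ and $v\in V_i^*$. The \emph{fibres} $\{i\}\times V_i^*$ are cliques, and for $i\neq j$,
$$(i,v)\sim(j,w)\iff i\sim j\ \text{ and }\ v(\alpha_{ij})+w(\alpha_{ji})=c_{ij}.$$
\end{defin}

It is convenient to specify a system by \emph{variables} and \emph{blocks}. A block is a vector space with a spanning family of nonzero vectors labelled by variables. The graph $\Gamma$ is the bipartite incidence graph of variables and blocks, and the space at a variable is $\F_2$. In a solution each variable is thus a self-adjoint unitary, which we denote by the name of the variable. We write $[x,y,z]$ for the two-dimensional block whose three nonzero vectors are labelled $x,y,z$. In a $0$-solution it says that $x,y,z$ commute and that $xyz=1$.

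A \emph{solution group} $\Lambda$ is given by a finite set of generators $\Sigma$ and a family $\mathcal E$ of nonempty subsets of $\Sigma$. The relations are that each generator has square $1$, and that the members of each $E\in\mathcal E$ commute and have product $1$. The following result is due to Slofstra \cite[Section 3]{Sl}; for the homogeneous form stated here see \cite[Section 2]{DS}. We need it only for Theorem \ref{main}(b) and Theorem \ref{undec}.

\begin{theorem}\label{slof}
There is a solution group with a generator $z\neq1$ which acts trivially in every finite-dimensional unitary representation. There is no algorithm which decides, given a solution group and a generator $z$, whether $z=1$.
\end{theorem}

We now build the system that will be used in the next section. The use of a perfect group to remove classical solutions comes from \cite{DRS}. The ideas of splitting generators into factors, and of propagating triviality through the simple group $A_8\simeq GL_4(\F_2)$, come from \cite{DS}. We need full solutions in addition, and for this we split each generator into three shares, in the manner of zero-knowledge protocols \cite{MS}.

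\begin{lem}\label{gadget}
There is a system $\mathcal G$, whose variables include $e_{ij}$ for $i\neq j$ in $\{1,2,3,4\}$, with the following properties.
\begin{enumerate}
\item $\mathcal G$ is perfect.
\item If some $e_{ij}$ equals $1$ in a $0$-solution, then all the variables equal $1$.
\item $\mathcal G$ has a full $0$-solution on $\ell^2(GL_4(\F_2))$ in which $e_{12}$ and $e_{34}$ commute and have four joint eigenspaces of the same dimension.
\end{enumerate}
\end{lem}

\begin{proof}
For each ordering $(i,j,k,l)$ of $\{1,2,3,4\}$ put $a=e_{ij}$, $b=e_{jk}$, $a'=e_{il}$, $b'=e_{lk}$. Introduce six new variables $r_1,r_2,r_3,r_4,w,w'$ and the blocks
$$[a,b',r_1],\quad[a',b,r_2],\quad[r_1,r_2,w],\quad[a,a',r_3],\quad[b',b,r_4],\quad[r_3,r_4,w'],\quad[w,w',e_{ik}].$$
In a $0$-solution we have $w=ab'a'b$ and $w'=aa'b'b$, so that
\begin{equation}\label{comm}
e_{ik}=ww'^{-1}=a\,(e_{lk}e_{il})^2\,a .
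\end{equation}
All the variables are products of the $e_{ij}$, and (1) follows. By \eqref{comm}, for distinct $i,l,k$, each of $e_{il}=1$ and $e_{lk}=1$ implies $e_{ik}=1$. Starting from $e_{ij}=1$ we get $e_{ik}=1$ for all $k\neq i$, then $e_{lk}=1$ for all $k\neq i$, and finally $e_{li}=1$. This proves (2).

Send $e_{ij}$ to the elementary matrix $1+E_{ij}$. The matrices $a,b,a',b'$ generate a group of order $32$ with centre $\{1,e_{ik}\}$, and are independent modulo this centre. The pairs $(a,b)$ and $(a',b')$ have commutator $e_{ik}$, and the other pairs commute. Hence each of the seven blocks is mapped isomorphically onto a Klein four-subgroup of $GL_4(\F_2)$. The matrices $e_{12},e_{34}$ also generate such a subgroup. The regular representation now gives (3).
\end{proof}

\begin{prop}\label{system}
From a solution group $\Lambda$ and a generator $z$ one can compute a system $\LL$, given by variables and blocks, and a twist $\omega$, with the following properties.
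\begin{enumerate}
\item $\LL$ is perfect and $\omega\not\equiv0$.
\item If $z\neq1$, there are a full $0$-solution and a full $\omega$-solution. They can be chosen finite-dimensional if $\Lambda$ is finite.
\item If $z=1$, every solution for every twist is scalar. If $z$ acts trivially in all finite-dimensional unitary representations of $\Lambda$, every finite-dimensional solution for every twist is scalar.
\end{enumerate}
\end{prop}

\begin{proof}
Take variables $x_1,x_2,x_3$ for each $x\in\Sigma$, variables $E_1,E_2,E_3$ for each $E\in\mathcal E$, a variable $\tilde z$, and nine variables $m_{kl}$ forming a $3\times3$ array. We call these the \emph{core} variables. The core blocks are the following.
\begin{enumerate}[(i)]
\item A block with basis $x_k,y_l$, for any two distinct variables $x_k,y_l$ such that $x=y$ or $x,y$ lie in a common $E$.
\item A block with basis $(x_k)_{x\in E}$, in which $E_k$ labels the sum of the basis, for each $E$ and $k$.
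\item The block $[E_1,E_2,E_3]$, for each $E$.
\item A block with basis $z_1,z_2,z_3$, in which $\tilde z$ labels the sum of the basis.
\item The blocks $[m_{k1},m_{k2},m_{k3}]$ and $[m_{1k},m_{2k},m_{3k}]$, for each $k$.
\end{enumerate}
Add one more variable $p$. For each core variable $x$, add a copy of $\mathcal G$ in which $e_{12}$ is identified with $x$ and $e_{34}$ with $p$. This defines $\LL$. The twist $\omega$ equals $1$ on the edge between $m_{33}$ and the third column, and $0$ on all other edges.

(1) Every variable belongs to a copy of $\mathcal G$, so $\LL$ is perfect. In a one-dimensional $\omega$-solution the product of the nine $m_{kl}$ would be $1$ when computed by rows and $-1$ when computed by columns.

(2) Consider the group $\Lambda\times\Z_2^\Sigma\times\Z_2^\Sigma$, and let $a_x,b_x$ be the standard generators of its last two factors. Put
$$x_1=a_x,\qquad x_2=b_x,\qquad x_3=xa_xb_x,\qquad E_k=\prod_{x\in E}x_k,\qquad\tilde z=z.$$
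This maps each block of type (i)--(iv) homomorphically to the group. The map is injective for types (i)--(iii), as one sees in the last two factors, and for type (iv) because $z\neq1$. So the regular representation is a full solution of these blocks.

For the blocks (v), the regular representation of $\Z_2^4$, with basis $m_{11},m_{12},m_{21},m_{22}$, is a full $0$-solution. The Mermin--Peres square of Pauli operators on $\C^4$ \cite{Me,Pe} is a full $\omega$-solution. By tensor product we obtain, for either twist, a full solution of the core on a separable space $\HH_0$. In it, the two eigenspaces of each core variable have the same dimension.

Let the core act on the first factor of $\HH_0\otimes\C^2\otimes\ell^2(GL_4(\F_2))$, and let $p$ act on the second factor as $\mathrm{diag}(1,-1)$. For each core variable $x$, the pair $(x,p)$ has four joint eigenspaces of the same dimension. It is therefore unitarily conjugate to the pair $(e_{12},e_{34})$ of Lemma \ref{gadget}(3), acting on the third factor. We conjugate that solution of $\mathcal G$ accordingly and use it for the copy attached to $x$. This gives the required full solution of $\LL$.

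(3) Let $\pi$ be a solution for any twist. Then $\pi\otimes\bar\pi$ is a $0$-solution. In the latter, the blocks (i)--(iii) show that $x\mapsto x_1x_2x_3$ is a representation of $\Lambda$, and by (iv) it sends $z$ to $\tilde z$. Under either hypothesis we get $\tilde z=1$. Lemma \ref{gadget}(2) gives $p=1$, and then shows that all the variables equal $1$ in $\pi\otimes\bar\pi$. A self-adjoint unitary $U$ with $U\otimes\bar U=1$ is $\pm1$, so $\pi$ is scalar.
\end{proof}

\section{Quantum vertex-transitive graphs}

We can now state the main results.

\begin{theorem}\label{main}
Let $K$ be a finite group. There are infinitely many connected graphs $X$, all of the same valence, such that
\begin{enumerate}
\item $\G_X$ is transitive;
\item $\Aut(Y)\simeq K$ for every graph $Y$ quantum isomorphic to $X$, including $X$ itself.
\end{enumerate}
Moreover, one can require either of the following:
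\begin{enumerate}[\rm(a)]
\item $A(X)$ has a finite-dimensional representation in which no $u_{xy}$ vanishes;
\item every finite-dimensional representation of $A(X)$ is a direct sum of characters.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{undec}
There is no algorithm which, given an asymmetric graph $X$ such that $\G_X$ is either trivial or transitive, decides which is the case.
\end{theorem}

\begin{remark}
In case (b) with $K$ trivial, $\G_X$ is a transitive quantum permutation group with no nontrivial finite quantum subgroup. Indeed, such a subgroup corresponds to a finite-dimensional quotient of $A(X)$.
\end{remark}

We turn to the construction. Fix $K=\{\kappa_1=1,\kappa_2,\dots,\kappa_{|K|}\}$, a solution group $\Lambda$ and a generator $z$. Let $\LL$ and $\omega$ be given by Proposition \ref{system}. We add to $\LL$ one-dimensional blocks $\ell_1,\dots,\ell_{|K|}$, called \emph{markers}, each labelled by the variable $p$ only, and we extend $\omega$ by zero. A marker just repeats $p$ up to sign, so Proposition \ref{system} remains true. From now on $\LL=(\Gamma,V_i,\alpha_{ij})$ denotes the enlarged system.

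Number the vertices of $\Gamma$ from $1$ to $r$. Put $t_i=4^i$ if $i$ is a variable, and $t_i=4^i+1$ if $i$ is a block. Let $n\geq4^{r+1}$ be a power of $2$. The $t_i$ are distinct modulo $n$. The differences $t_j-t_i$, for ordered adjacent pairs $(i,j)$, are odd. They are also distinct modulo $n$, because the numbers $4^j-4^i$ are distinct multiples of $4$ of absolute value less than $n/4$.

Let $\theta$ generate a cyclic group of order $2n$, and put
$$G=K\times\langle\theta\rangle,\qquad N=K\times\langle\theta^n\rangle,\qquad\gamma:G\to\Z/2n,\quad\gamma(\kappa\theta^y)=y.$$
The subgroup $N$ is normal. For adjacent $i,j$ we define a subset $N_{ij}\subset N$ by
$$N_{\ell_k,p}=\{\kappa_1,\dots,\kappa_k\},\qquad N_{p,\ell_k}=N_{\ell_k,p}^{-1},\qquad N_{ij}=N\ \text{ in all other cases.}$$
Each $N_{ij}$ contains $1$. The elements $s=\nu\theta^{t_j-t_i}$ with $\nu\in N_{ij}$ are called the \emph{labels over $(i,j)$}. A label lies over only one pair $(i,j)$, and its inverse lies over $(j,i)$. Let $S\subset G$ be the set of all labels. Put $V=\bigoplus_iV_i$, and let $\alpha_s=\alpha_{ij}\in V$ when $s$ lies over $(i,j)$.

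\begin{defin}
The system $\widetilde\LL$ has as its graph the Cayley graph of $G$ with edges $\{g,gs\}$, $s\in S$. The space at every vertex is $V$, and $\alpha_{g,gs}=\alpha_s$. For a twist $c$ of $\widetilde\LL$ and $h\in G$ we write $X(c)=X(\widetilde\LL,c)$ and $c^h_{g,g'}=c_{hg,hg'}$.
\end{defin}

Left translation by $h$ gives $X(c^h)\simeq X(c)$. With $q=|V|$, the graph $X(c)$ has $2n|K|q$ vertices and valence $q-1+|S|q/2$, and the valence does not depend on $n$.

Every edge of the Cayley graph can be written in a unique way as $\{g,gs\}$, with $s$ over a pair $(i,j)$ in which $i$ is a variable. For a function $\psi:\Z/2n\to\F_2$ we define a twist $f_\psi$ by
$$(f_\psi)_{g,gs}=\psi(\gamma(g)-t_i)\,\omega_{ij}.$$
It depends linearly on $\psi$, and $f_\psi^h=f_{\psi(\,\cdot\,+\gamma(h))}$. Choose a function $\varphi$ such that
\begin{equation}\label{anti}
\varphi(y+n)=\varphi(y)+1\qquad\text{for all }y\in\Z/2n.
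\end{equation}
The graph of the two theorems will be $X(f_\varphi)$.

If $\pi$ is a solution of $\widetilde\LL$ and $v\in V^*$, let $e_g(v)$ be the projection onto the subspace where $\pi_g$ acts by the character $(-1)^v$. For $h\in G$ we put
$$u^{h,\pi}_{(g,v),(g',w)}=\delta_{g',hg}\,e_g(v+w).$$

\begin{lem}[Key lemma]\label{key}
Let $c,c'$ be twists of $\widetilde\LL$.
\begin{enumerate}
\item Every graph quantum isomorphic to $X(c)$ is isomorphic to $X(c'')$ for some twist $c''$.
\item The quantum isomorphisms from $X(c)$ to $X(c')$ are exactly the direct sums of matrices $u^{h,\pi}$, where $h\in G$ and $\pi$ is a $(c+c'^{\,h})$-solution.
\end{enumerate}
\end{lem}

We postpone the proof to Section 5. The three lemmas that follow do not depend on it.

\begin{lem}\label{restrict}
The system $\widetilde\LL$ is perfect, and $f_\psi\equiv0$ only if $\psi=0$. Assertion (3) of Proposition \ref{system} holds for $\widetilde\LL$. Finally, let
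$$m(s)=|\{s'\in S:\alpha_{s'}=\alpha_s\}|,\qquad\sigma_k=\sum_{s\in S,\ m(s)=k}s\ \in\C[G].$$
Then the $\sigma_k$ generate the algebra $\C[G]$. In particular the graphs $X(c)$ are connected.
\end{lem}

\begin{proof}
Let $g\in G$. Since $1\in N_{ij}$, the map $i\mapsto g\theta^{t_i}$ embeds $\Gamma$ in the Cayley graph. If $\pi$ is a solution of $\widetilde\LL$, the restrictions $\pi_{g\theta^{t_i}}|_{V_i}$ thus form a solution of $\LL$. Its twist is $\psi(\gamma(g))\omega$ when the twist of $\pi$ is $f_\psi$. As $g$ varies, every restriction $\pi_{g'}|_{V_i}$ occurs. The first three assertions now follow from Proposition \ref{system}.

If $s$ lies over $(\ell_k,p)$, then $m(s)=k\leq|K|$. For every other label, $\alpha_s$ also occurs for a pair $(i,j)$ with $N_{ij}=N$, so $m(s)\geq|N|>|K|$. Hence
$$\sigma_k=(\kappa_1+\dots+\kappa_k)\,\theta^{t_p-t_{\ell_k}}\qquad(1\leq k\leq|K|).$$
The exponents are odd. So the powers of $\sigma_1$ give all of $\langle\theta\rangle$, and the other $\sigma_k$ then give $\kappa_2,\kappa_3,\dots$ in turn.
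\end{proof}

\begin{lem}\label{periodic}
Assume that $z\neq1$ and that $\psi(y+n)=\psi(y)$ for all $y$. Then $\widetilde\LL$ has a full $f_\psi$-solution, which is finite-dimensional if $\Lambda$ is finite.
\end{lem}

\begin{proof}
For each $y\in\Z/n$ choose a full $\psi(y)\omega$-solution $\pi^y$ of $\LL$ on a space $\HH_y$, and let it act on $\bigotimes_y\HH_y$. For $g\in G$ and $a=(a_i)\in V$ put
$$\pi_g(a)=\prod_i\pi_i^{\gamma(g)-t_i}(a_i),$$
where the upper index is read modulo $n$. The $t_i$ are distinct modulo $n$, so the factors act on different tensor components. Thus $\pi_g$ is a representation of $V$ which contains every character. If $s$ lies over $(i,j)$, then $\gamma(gs)-t_j$ and $\gamma(g)-t_i$ are the same class $y$ modulo $n$. Therefore
$$\pi_g(\alpha_s)=\pi^y_i(\alpha_{ij})=(-1)^{\psi(y)\omega_{ij}}\pi_j^y(\alpha_{ji})=(-1)^{\psi(y)\omega_{ij}}\pi_{gs}(\alpha_{s^{-1}}),$$
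as required.
\end{proof}

The next lemma is the reason why the automorphism group is constant on the quantum isomorphism class.

\begin{lem}\label{tied}
If $\widetilde\LL$ has a $c$-solution, then $c^\nu\equiv c$ for every $\nu\in N$.
\end{lem}

\begin{proof}
Let $\pi$ be a $c$-solution. We claim that $\pi_{g\nu}(a)=\pm\pi_g(a)$ for all $g\in G$, $\nu\in N$ and $a\in V$. It is enough to check this on a spanning set.

Let $s$ lie over $(i,j)$, where neither $i$ nor $j$ is a marker. Then $\nu^{-1}s$ lies over $(i,j)$ too. The edges $\{g,gs\}$ and $\{g\nu,gs\}$ show that $\pi_g(\alpha_{ij})$ and $\pi_{g\nu}(\alpha_{ij})$ both equal $\pm\pi_{gs}(\alpha_{ji})$. This proves the claim on $V_i$ whenever $i$ is not a marker, in particular on $V_p$. For a marker $\ell$, the central label $s=\theta^{t_p-t_\ell}$ gives
$$\pi_{g\nu}(\alpha_{\ell p})=\pm\pi_{gs\nu}(\alpha_{p\ell})=\pm\pi_{gs}(\alpha_{p\ell})=\pm\pi_g(\alpha_{\ell p}),$$
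and the claim is proved.

Fix $\nu\in N$. Since $\nu g\in gN$, there are $v_g\in V^*$ with $\pi_{\nu g}=(-1)^{v_g}\pi_g$. Comparing the equations on the edges $\{g,gs\}$ and $\{\nu g,\nu gs\}$, we find $c^\nu=c+\partial v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{undec}]
Put $f=f_\varphi$ and $X=X(f)$.

\underline{Automorphisms.} Apply Lemma \ref{key}(2) in dimension one. The automorphisms of a graph $X(c)$ correspond to the pairs $(h,v)$ with $\partial v=c+c^h$, and such an automorphism sends the fibre over $g$ to the fibre over $hg$. Since $\widetilde\LL$ is perfect, $h$ determines $v$. Hence $\Aut(X(c))$ is isomorphic to the subgroup
$$G_c=\{h\in G:c^h\equiv c\}.$$

Let $Y$ be quantum isomorphic to $X$. By Lemma \ref{key} we have $Y\simeq X(c)$, where $f+c^h$ has a solution for some $h$. Replacing $c$ by $c^h$, we may assume that $f+c$ has a solution. Lemma \ref{tied} then gives
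$$c+c^\nu\equiv f+f^\nu\qquad(\nu\in N).$$
For $\nu\in K$ the right-hand side is zero. For $\nu=\theta^n$ it is, by \eqref{anti}, the twist attached to the constant function $1$, and this twist is not equivalent to $0$ by Lemma \ref{restrict}. So $G_c$ contains $K$ and does not contain $\theta^n$. Every nontrivial subgroup of the cyclic $2$-group $\langle\theta\rangle$ contains $\theta^n$. Therefore $G_c=K$, and $\Aut(Y)\simeq K$.

\underline{Transitivity.} Assume that $z\neq1$, and let $h\in G$. We have $f+f^h=f_\psi$ with $\psi(y)=\varphi(y)+\varphi(y+\gamma(h))$. This function has period $n$ by \eqref{anti}. Lemma \ref{periodic} provides a full $(f+f^h)$-solution $\pi^h$. Then $\bigoplus_hu^{h,\pi^h}$ is a representation of $A(X)$ in which no generator vanishes. It is finite-dimensional if $\Lambda$ is finite.

\underline{Choice of $\Lambda$.} Taking $\Lambda=\langle z\mid z^2=1\rangle$ and letting $n$ vary, we obtain Theorem \ref{main} with (a).

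Take next for $(\Lambda,z)$ the first pair in Theorem \ref{slof}. By Lemma \ref{restrict}, all finite-dimensional solutions of $\widetilde\LL$ are scalar. When $\pi$ is scalar, $u^{h,\pi}$ is a multiple of a permutation matrix. So Lemma \ref{key}(2) gives (b).

Finally let $K$ be trivial and $(\Lambda,z)$ arbitrary. The graph $X$ is asymmetric and can be computed from $(\Lambda,z)$. If $z\neq1$, then $\G_X$ is transitive. If $z=1$, all solutions are scalar, so $A(X)$ is commutative and $\G_X$ is trivial. Theorem \ref{undec} now follows from Theorem \ref{slof}.
\end{proof}

We close this section with two examples. As in \cite{Ch}, the lexicographic product $X\circ Z$ has a copy of $X$ at each vertex of $Z$.

\begin{example}
Let $\overline{K_m}$ be the graph with $m$ vertices and no edges. Sabidussi \cite{Sa} proved that for every connected vertex-transitive graph $X$, some $\overline{K_m}\circ X$ is a Cayley graph. The quantum analogue fails. For the graphs $X$ constructed above, no graph quantum isomorphic to $\overline{K_m}\circ X$ is even vertex-transitive.

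Indeed, distinct vertices of $X$ have distinct neighbourhoods. In a regular graph, the relation of having the same neighbourhood is read entrywise from the square of the adjacency matrix. A quantum isomorphism $u$ from $\overline{K_m}\circ X$ to $Y$ therefore carries this relation to the same relation on $Y$, and $Y=\overline{K_m}\circ Y_0$ for some graph $Y_0$. For classes $C$ and $D$ of the two relations, it follows that
$$\sum_{y'\in D}u_{xy'}=\sum_{x'\in C}u_{x'y}\qquad(x\in C,\ y\in D).$$
These sums form a magic unitary, which is a quantum isomorphism from $X$ to $Y_0$ by Lemma \ref{carry}. Thus $\Aut(Y)$ permutes the $|X|>|K|$ classes through $\Aut(Y_0)\simeq K$, and cannot be transitive.
\end{example}

\begin{example}
Let $Z$ be any quantum vertex-transitive graph, and take $K$ trivial and $z\neq1$. The $2^n$ functions $\varphi$ satisfying \eqref{anti} give graphs $X(f_\varphi)$ which are all quantum isomorphic, by Lemmas \ref{key} and \ref{periodic}. By Lemmas \ref{key} and \ref{restrict}, two of them are isomorphic only if the functions are translates of each other. So for large $n$ we can choose pairwise non-isomorphic ones $X_a$, $a\in Z$. Let $X$ be one of them. Let $\widetilde Z$ be defined like $X\circ Z$, but with $X_a$ at the vertex $a$. Quantum isomorphisms from $X$ to the $X_a$, acting on different tensor factors, form a block-diagonal quantum isomorphism $u$ from $X\circ Z$ to $\widetilde Z$.

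The graphs $X$ and $Z$ are regular, and both $X$ and its complement are connected when $n$ is large. Under these conditions Chassaniol's theorem \cite{Ch} identifies $\G_{X\circ Z}$ with the free wreath product $\G_X\wr_*\G_Z$ in its natural action. This action is transitive, so $\widetilde Z$ is quantum vertex-transitive by Lemma \ref{inv}. It also preserves the partition into copies of $X$. If $\sigma\in\Aut(\widetilde Z)$, the composite of $u$, $\sigma$ and $u^t$ thus preserves this partition, and so $\sigma$ permutes the $X_a$. These are asymmetric and pairwise non-isomorphic, hence $\sigma=1$. By \cite{BC}, the free wreath product $\G_X\wr_*\G_Z$ is therefore monoidally equivalent to the quantum automorphism group of an asymmetric quantum vertex-transitive graph.
\end{example}

\section{Proof of the key lemma}

We have to show that a graph quantum isomorphic to $X(c)$ is again of this form, and that the quantum isomorphisms from $X(c)$ to $X(c')$ are the direct sums of the $u^{h,\pi}$. For coloured graphs of linear systems, descriptions of this kind appear in \cite{LMR,RS}. Here there are no colours and the fibres may be permuted, so we must first recover the labels from the graph.

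We use three properties of $\widetilde\LL$. It is perfect, the elements $\sigma_k$ generate $\C[G]$ (Lemma \ref{restrict}), and its Cayley graph has no triangle, since $\gamma(s)$ is odd for all $s\in S$.

For $k\in G$, let $B_k$ be the $0$--$1$ matrix on $X(c)$ whose entry at $((g,v),(g',w))$ is $1$ when $g'=gk$. For $s\in S$, let $L_s$ be the entrywise product of $B_s$ and the adjacency matrix $d$. Put $\Theta_s=2L_s-B_s$, and let $\xi_s$ be the column vector $((-1)^{v(\alpha_s)})_{v\in V^*}$. The nonzero blocks of $\Theta_s$ go from a fibre $g$ to the fibre $gs$, and are equal to
\begin{equation}\label{block}
(-1)^{c_{g,gs}}\,\xi_s\,\xi_{s^{-1}}^t .
\end{equation}
We also have
\begin{equation}\label{adj}
d=B_1-I+\frac12\sum_{s\in S}(B_s+\Theta_s).
\end{equation}

\begin{lem}\label{define}
The matrices $B_k$ and $\Theta_s$ can be obtained from $I$, $J$ and $d$ by the operations of Lemma \ref{carry}, using formulas which do not depend on $c$.
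\end{lem}

\begin{proof}
Adjacent vertices in different fibres have $q/2-1$ common neighbours in each of their two fibres, and no others. This makes $q-2$ in all. Distinct vertices $(g,v)$ and $(g,v')$ of one fibre have
$$q-2+\frac q2\,\big|\{s\in S:(v+v')(\alpha_s)=0\}\big|$$
common neighbours. The last set is not empty. Otherwise the constant family $(v+v')_{g\in G}$ would be a nonzero element of $\ker\partial$. Thus $B_1-I$ is the matrix of the edges with more than $q-2$ common neighbours. We obtain $B_1$, and $L=\sum_sL_s=d-B_1+I$.

Let $T$ be the entrywise product of $B_1$ and $L^2$. Suppose that $x=(g,v)$ is adjacent to a vertex $y$ in the fibre $gs$. The neighbours of $y$ in the fibre $g$ are the $(g,v+w)$ with $w(\alpha_s)=0$. Hence
\begin{align*}
(TL)_{xy}&=\frac q2\sum_{s'\in S}\big|\{w\in V^*:w(\alpha_s)=w(\alpha_{s'})=0\}\big|\\
&=\frac q2\Big(m(s)\,\frac q2+\big(|S|-m(s)\big)\,\frac q4\Big)=\frac{q^2}8\big(|S|+m(s)\big).
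\end{align*}
An entrywise function of $L$ and $TL$ therefore gives $\sum_{m(s)=k}L_s$, for each integer $k$. Since $B_1L_sB_1=\frac{q^2}2B_s$, we also obtain $\sum_{m(s)=k}B_s$.

The map $g\mapsto B_g/q$ is multiplicative, and the $\sigma_k$ generate $\C[G]$. So we obtain every $B_g$, and then every $L_s$ and $\Theta_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(1)]
Let $u$ be a quantum isomorphism from $X(c)$ to a graph $Y$. By Lemmas \ref{carry} and \ref{define}, it carries $B_k$ and $\Theta_s$ to matrices $B'_k$ and $\Theta'_s$ on $Y$ which satisfy the same identities.

The $B'_k$ are $0$--$1$ matrices with sum $J$ and with row sums $q$, and they satisfy $B'_kB'_l=qB'_{kl}$ and $(B'_k)^t=B'_{k^{-1}}$. Fix $y_0\in Y$ and put $Y_g=\{y:(B'_g)_{y_0y}=1\}$. These sets partition $Y$ and have $q$ elements each. For $y\in Y_g$ and $y'\in Y_{g'}$, the entry of $B'_{g^{-1}}B'_{g'}$ at $(y,y')$ is positive. So $B'_k$ is the indicator matrix of $\bigcup_gY_g\times Y_{gk}$.

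The entrywise square of $\Theta'_s$ is $B'_s$. Thus the block $D$ of $\Theta'_s$ on $Y_g\times Y_{gs}$ has entries $\pm1$. From $\Theta_s\Theta_s^t\Theta_s=q^2\Theta_s$ we get $DD^tD=q^2D$, so the singular values of $D$ are $0$ or $q$. Their squares have sum $q^2$, hence $D$ has rank one. Let $\eta_{g,s}$ be a column of $D$. Since $(\Theta'_s)^t=\Theta'_{s^{-1}}$, we have
$$D=\pm\,\eta_{g,s}\,\eta_{gs,s^{-1}}^t .$$

Let $y,y'\in Y_g$. There are $x,x'$ with $u_{xy}u_{x'y'}\neq0$, because the sum of all these products is $1$. As $B_1$ is carried to $B'_1$, they lie in one fibre, say $x=(k,v)$ and $x'=(k,v')$. The matrix $\Theta_s\Theta_s^t$ is carried to $\Theta'_s(\Theta'_s)^t$, so Lemma \ref{carry} gives
\begin{equation}\label{diff}
\eta_{g,s}(y)\,\eta_{g,s}(y')=(-1)^{(v+v')(\alpha_s)}\qquad\text{for all }s\in S.
\end{equation}
The $\alpha_s$ span $V$. Hence $\delta(y,y')=v+v'$ depends only on $(y,y')$, and $\delta(y,y')+\delta(y',y'')=\delta(y,y'')$. If $\delta(y,y')=0$, then $x=x'$, which forces $y=y'$.

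Choose $y_g\in Y_g$. The map $y\mapsto\delta(y_g,y)$ is then a bijection from $Y_g$ to $V^*$, and under it $\eta_{g,s}=\pm\xi_s$. So the blocks of the $\Theta'_s$ have the form \eqref{block} for some twist $c''$. Carrying \eqref{adj} to $Y$, we conclude that $Y\simeq X(c'')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(2)]
Let $u$ be a quantum isomorphism from $X(c)$ to $X(c')$. By Lemma \ref{define}, it carries the matrices $B_k$ and $\Theta_s$ of $X(c)$ to the corresponding matrices $B_k$ and $\Theta'_s$ of $X(c')$.

\underline{Action on the set of fibres.} The relation $B_1u=uB_1$ reads
$$\sum_{v'}u_{(g,v'),(g',w)}=\sum_{w'}u_{(g,v),(g',w')}.$$
The left-hand side does not depend on $v$ and the right-hand side does not depend on $w$. Call their common value $P_{g,g'}$. The relation $B_ku=uB_k$ gives $P_{gk,g'}=P_{g,g'k^{-1}}$. Hence $P_{g,hg}=P_{1,h}$ for all $g$.

The projections $P_{1,h}$, $h\in G$, have sum $1$. Each of them is a sum of entries from any given row of $u$, so it commutes with all the entries of $u$. Splitting $u$ as a direct sum, we may assume that $P_{1,h}=1$ for one element $h$. Then $u_{(g,v),(g',w)}=0$ unless $g'=hg$.

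\underline{Action inside a fibre.} Fix $g$ and write $u_{vw}=u_{(g,v),(hg,w)}$. As in \eqref{diff}, the matrices $\Theta_s\Theta_s^t$ show that $u_{vw}u_{v'w'}=0$ unless $v+v'=w+w'$. When $v+v'=w+w'$, we thus get
$$u_{vw}=u_{vw}\sum_{w''}u_{v'w''}=u_{vw}u_{v'w'}=\sum_{w''}u_{vw''}\,u_{v'w'}=u_{v'w'}.$$
Therefore $u_{vw}=e_g(v+w)$, where the $e_g(v)$ are projections with sum $1$. They are the spectral projections of the representation
$$\pi_g(a)=\sum_{v\in V^*}(-1)^{v(a)}e_g(v)$$
of $V$, and $u=u^{h,\pi}$.

\underline{The equations.} Now let $\pi=(\pi_g)$ be any family of unitary representations of $V$ on one Hilbert space, and let $u=u^{h,\pi}$ be defined by the same formula. This matrix is magic unitary and carries each $B_k$ to $B_k$. By \eqref{block}, the entries of $\Theta_su$ and $u\Theta'_s$ at $((g,v),(hgs,w))$ are respectively
$$(-1)^{c_{g,gs}}\,\xi_s(v)\,\xi_{s^{-1}}(w)\,\pi_{gs}(\alpha_{s^{-1}})\qquad\text{and}\qquad(-1)^{c'_{hg,hgs}}\,\xi_s(v)\,\xi_{s^{-1}}(w)\,\pi_g(\alpha_s),$$
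and all their other entries vanish. So $u$ carries every $\Theta_s$ to $\Theta'_s$ if and only if $\pi$ is a $(c+c'^{\,h})$-solution. This condition is necessary for $u$ to be a quantum isomorphism by Lemma \ref{define}, and it is sufficient by \eqref{adj}. A direct sum of quantum isomorphisms is again one, and the proof is complete.
\end{proof}

\end{document}
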